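# Some existence theorems for Bessel functionals on GSp(2n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be any non-archimedean local field. We determine, for every $n$, which irreducible admissible representations of $\mathrm{GSp}(2n,F)$ have a Bessel functional, with complex or $\ell$-modular coefficients. For a generic representation, with $n\ge3$ and $\operatorname{char}F\ne2$, we show that every non-degenerate character of the Siegel unipotent radical carries Bessel functionals for all but finitely many irreducible representations of its stabilizer with the correct central character. Every infinite-dimensional one occurs with infinite multiplicity. For arbitrary irreducible complex representations we describe the shape of the set of cuspidal supports that occur.

## Introduction

Let $F$ be a non-archimedean local field of any characteristic, with residual characteristic $p$. Representations are smooth and have coefficients in $R$, which is $\mathbb C$ or an algebraically closed field of characteristic $\ell\neq p$. Let $P=MN$ be the Siegel parabolic subgroup of $G=\mathrm{GSp}(2n,F)$. The characters of $N$ are indexed by the quadratic forms $q$ on $F^n$. If $q$ is non-degenerate and $\theta=\theta_q$, the connected stabilizer of $\theta$ in $M$ is $T=\mathrm{GSO}(q)$, and we put $D=TN$. For irreducible representations $(\pi,V)$ of $G$ and $\Lambda$ of $T$, a *$(\Lambda,\theta)$-Bessel functional* for $\pi$ is a non-zero element of
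$$\mathrm{Hom}_D(\pi,\Lambda\otimes\theta)=\mathrm{Hom}_T(V_{N,\theta},\Lambda).$$

For $n=2$ the group $T$ is a torus. In this case, with $R=\mathbb C$ and $\operatorname{char}F=0$, Roberts and Schmidt [RS] showed that the only $\pi$ without a Bessel functional are the characters. They also found all $\Lambda$ when $\theta$ is split or $\pi$ is not supercuspidal. For generic $L$-packets of $\mathrm{GSp}(4)$ there is a root number criterion, due to [PT] for odd $p$ and to Waldspurger and Mœglin–Waldspurger [MW] for trivial central character.

We prove three results for general $n$.

* A representation $\pi$ has a $(\Lambda,\theta)$-Bessel functional for some $\Lambda$ whenever $V_{N,\theta}\ne0$. Those $\pi$ with no Bessel functional at all correspond bijectively to the irreducible representations of the groups $\mathrm{GO}(Q)$ with $\dim Q<n$, where $\dim Q$ is even unless $\operatorname{char}R=2$. See Theorem 5.1.1. In particular, the existence theorem of [RS] holds over every $F$ if $\operatorname{char}R\ne2$, and fails if $\operatorname{char}R=2$.
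* Let $\pi$ be generic, $n\geq3$ and $\operatorname{char}F\neq2$. For every non-degenerate $\theta$, all but finitely many $\Lambda$ with the correct central character occur. Every infinite-dimensional such $\Lambda$ occurs with infinite multiplicity. See Theorem 5.2.1.
* If $R=\mathbb C$, the cuspidal supports of the $\Lambda$ that occur form, in each Bernstein component, a finite union of translated subtori. See Theorem 5.3.1.

We do not identify the finitely many exceptions in the second result, and for non-generic $\pi$ the third result is not a list of all $\Lambda$.

For $n\ge3$ the space $D\backslash(G\times T)$ is not spherical, so the finiteness theorems of [AS] do not apply. It is then not formal that a non-zero $V_{N,\theta}$ has an irreducible quotient; compare the introduction of [Pr]. We obtain one from the asymptotics of matrix coefficients, using a form of root exchange (cf. [GRS]).

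The description of the exceptional representations follows Howe's theory of rank. See [Ho] and [Li] for unitary representations, and Chapter 6 of [MVW] for smooth complex representations of symplectic groups. We give a proof that covers similitudes, characteristic two and modular coefficients.

For generic representations we use Rodier's approximation of Whittaker functionals by characters of compact subgroups [Ro]. The idea of localizing vectors at a stable point is taken from Nelson and Venkatesh [NV]. What makes it apply to almost all $\Lambda$ is the construction in Sect. 4.1. The non-vanishing of twisted Jacquet modules of generic representations is discussed in [LP].

## 1 Notation and background

Let $\mathfrak o$ be the ring of integers of $F$ and $\varpi$ a uniformizer. Fix $\psi:F\to R^\times$ of conductor $\mathfrak o$. Haar measures are normalized so that open pro-$p$ subgroups have volume a power of $p$. Induction and Jacquet functors are unnormalized.

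### 1.1 Groups and characters

The groups $M$ and $N$ consist of the elements
$$m(a,c)=\begin{bmatrix}a&\\&c\,{}^ta^{-1}\end{bmatrix},\qquad n(b)=\begin{bmatrix}1&b\\&1\end{bmatrix}\quad(b={}^tb).$$
We write $m(a)=m(a,1)$, and $Z$ for the center of $G$. To $q=\sum_{i\le j}q_{ij}x_ix_j$ we attach the character $\theta_q(n(b))=\psi(\sum_{i\le j} q_{ij}b_{ij})$. This identifies the dual $N^*$ of $N$ with the space of quadratic forms. The stabilizer of $\theta_q$ in $M$ is
$$\mathrm{GO}(q)=\{(a,c):q\circ a=cq\}.$$
For the zero-dimensional form this definition gives $F^\times$.

The *rank* of $q$ is the rank of its polar form $B_q$. We call $q$ *non-degenerate* if it has rank $n$, or if $\operatorname{char}F=2$, the rank is $n-1$, and $q$ is non-zero on the radical of $B_q$. In these cases every quadratic form can be written as $B_q(Yx,x)+cq(x)$. So the orbit map $M\to N^*$ at $\theta_q$ is a submersion.

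A smooth representation $V$ of $N$ is the space of compactly supported sections of an $l$-sheaf on $N^*$ with stalks $V_{N,\eta}$ (see [BZ]). For a linear subspace $N_1\subset N$, passing to $V_{N_1,\theta}$ restricts sections to $\theta+N_1^\perp$. These statements use only the characters of finite abelian $p$-groups, so they hold over $R$. The *support* of $V$ is the set of points with non-zero stalk.

### 1.2 Representations

We use the following facts about a connected reductive group $G$ over $F$. See [BD] and [Ca] for $R=\mathbb C$, and [Vi, II.2–II.3] and [DHKM, 1.2–1.5] in general.

Irreducible representations are admissible. Subrepresentations of finitely generated representations are finitely generated. Parabolic induction preserves finite generation, and Jacquet functors preserve finite generation and admissibility.

For a cocharacter $\lambda$, superscripts $+,0,-$ denote the parts of a group or vector space that are contracted, fixed and expanded by $z=\lambda(\varpi)$. If $V$ is admissible, Casselman's pairing is a $G^0$-isomorphism $(V^\vee)_{G^-}\cong(V_{G^+})^\vee$ such that $\langle z^iv,v'\rangle=\langle z^i\bar v,\bar v'\rangle$ for large $i$.

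**1.2.1 Lemma.** *For $v'\in V^\vee$ there is a compact open subgroup $U_1\subset G^-$ such that $\langle v,v'\rangle=\langle\bar v,\bar v'\rangle$ for all $v\in V^{U_1}$.*

*Proof.* Let $K=K^+K^0K^-$ be a small congruence subgroup fixing $v'$. Choose one $i$ that works for the finite-dimensional space $V^K$, and put $U_1=z^iK^-z^{-i}$. Averaging $v\in V^{U_1}$ over $z^iK^+K^0z^{-i}$ changes neither side, and moves $v$ into $z^iV^K$. ∎

### 1.3 The Weil representation

Let $(X,Q)$ be a quadratic space whose dimension and rank both equal $r$. The Weil representation $\omega$ acts on $\mathcal S(X^k)$, where $X^k=\mathrm{Hom}(F^k,X)$. The element $n(b)$ acts at $x$ by $\theta_{Q\circ x}(n(b))$, and $m(a)$ acts by a constant times $\varphi(x)\mapsto\varphi(xa)$. For even $r$ this is a representation of $\mathrm{Sp}(2k,F)$. For odd $r$ it is a genuine representation of the non-trivial double cover [We].

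In characteristic two, $r$ is even, and the projective representation given by the Stone–von Neumann theorem can again be linearized. By [Mo] it suffices to check this on a long root $\mathrm{SL}(2)$. There it follows from [JL, Proposition 1.3], because $Q$ is a sum of scaled binary norm forms.

The standard generators preserve functions with values in $\overline{\mathbb Z}[1/p]$, so $\omega$ is defined over $R$. If $\operatorname{char}R=2$, it factors through $\mathrm{Sp}(2k,F)$ for all $r$. This splitting was observed by Trias [Tr].

## 2 Singular representations

Let $r<n$. We say that a smooth representation $V$ of $G$ is *singular of rank at most $r$* if every form in its support is degenerate of rank at most $r$. Throughout this section $V$ is such a representation, not necessarily irreducible. Let $Q$ be a form of rank $r$ on $X=F^r$. Put
$$E=E_Q(V)=V_{N,\theta_{Q\oplus0}},$$
and let $\mathrm{pr}:V\to E$ be the projection. The group $\mathrm{GO}(Q)$ acts on $E$ through the elements $m(\mathrm{diag}(h,1),c)$.

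### 2.1 Fourier–Jacobi modules

Let $U$ be the unipotent radical of the stabilizer of the span of the first $r$ basis vectors. Let $Z_r\subset N$ correspond to the upper left $r\times r$ block of $b$. Then $U/\ker(\theta_Q|_{Z_r})$ is a Heisenberg group. By the Stone–von Neumann theorem,
$$V_{Z_r,\theta_Q}\cong\mathcal S(X^{n-r})\otimes E'.$$
Here $E'$ is a smooth representation of $\mathrm{Sp}(2n-2r,F)$, or of its double cover if $r$ is odd, and this group acts on the first factor by $\omega$. The element $m\left(\left[\begin{smallmatrix}1&x\\&1\end{smallmatrix}\right]\right)$ acts by translation by $x$. Evaluation at $0$ identifies the $\theta_{q'}$-twisted Jacquet module of $E'$ with $V_{N,\theta_{Q\oplus q'}}$.

**2.1.1 Lemma.**

i) *The action on $E'$ is trivial. Thus $E'=E$, and $Q\oplus q'$ lies in the support only if $q'=0$. If $E\ne0$, then $r$ is even or $\operatorname{char}R=2$.*

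ii) *The elements $m\left(\left[\begin{smallmatrix}1&\\y&d\end{smallmatrix}\right]\right)$ act on $E$ by scalars.*

iii) *For any open subgroup $K\subset M$, all points of the support close enough to $Q\oplus0$ lie in its $K$-orbit.*

*Proof.* i) Any $q'$ in the support of $E'$ has rank zero. If $\operatorname{char}F\ne2$, this gives $q'=0$. The same holds if $n-r=1$, since $Q\oplus q'$ is degenerate. In the remaining case $q'$ has no cross terms. So in every case some root subgroup acts trivially on $E'$. Its normal closure is the whole symplectic group or double cover, which therefore acts trivially. For odd $r$ the kernel of the cover acts by $-1$, which gives the last assertion.

ii) These elements fix $\theta_{Q\oplus0}$. Those with $y=0$ act by scalars, by i) and the formula for $\omega$. Those with $d=1$ are commutators with the former, and so act trivially.

iii) A nearby form restricts on $F^r$ to $Q\circ a$ with $a$ close to $1$. The orthogonal complement of $F^r$ is close to $F^{n-r}$. If the form is in the support, it vanishes on this complement by i). ∎

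### 2.2 Extending subrepresentations

**2.2.1 Lemma.** *Let $E_1\subset E$ be stable under $\mathrm{GO}(Q)$. Then*
$$V(E_1)=\{v\in V:\ \mathrm{pr}(gv)\in E_1\text{ for all }g\in P\}$$
*is stable under $G$, and $E_Q(V(E_1))=E_1$.*

*Proof.* Define $V'$ by the same condition with $P^1=P\cap\mathrm{Sp}(2n,F)$ in place of $P$. The function $a\mapsto\mathrm{pr}(m(a)v)$ is locally constant, so it suffices to impose the condition on the dense set of matrices
$$a=\begin{bmatrix}1&\\y&d\end{bmatrix}\begin{bmatrix}1&x\\&1\end{bmatrix}\begin{bmatrix}a_1&\\&1\end{bmatrix}.$$
By Lemma 2.1.1, $v\in V'$ if and only if the image of $m(\mathrm{diag}(a_1,1))v$ in $V_{Z_r,\theta_Q}$ lies in $\mathcal S(X^{n-r})\otimes E_1$ for every $a_1$.

The group $\mathrm{Sp}(2n-2r,F)$ commutes with $m(\mathrm{diag}(a_1,1))$ and preserves this subspace. Hence it preserves $V'$. Together with $P^1$ it generates $\mathrm{Sp}(2n,F)$. It follows that $V(E_1)=\bigcap_{g\in P}gV'$ is stable under $G$.

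Let $e\in E_1$, and choose $v$ with $\mathrm{pr}(v)=e$. Let $K\subset M$ be an open subgroup fixing $v$. Cut off the section $v$ to a neighborhood of $Q\oplus0$ as in Lemma 2.1.1 iii). All non-zero values of the resulting section are $K$-translates of $e$. By Lemma 2.1.1 ii), the full stabilizer of $Q\oplus0$ preserves $E_1$. So this section lies in $V(E_1)$. ∎

## 3 Matrix coefficients of twisted Jacquet modules

Fix a non-degenerate $\theta$ and a maximal split torus $A$ of $T$. To allow induction, in this section $G,M,N,T$ denote the centralizers of an arbitrary subtorus of $A$ in the original groups. The surjection $\mathrm{Lie}(M)\to N^*$ is $A$-equivariant, so it is onto on each weight space. In particular, $M\theta$ is still open in $N^*$.

Let $V$ be admissible and finitely generated, and put
$$\mathcal B=V_{N,\theta},\qquad\mathcal B'=(V^\vee)_{N,\theta^{-1}}.$$

### 3.1 A pairing

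The letter $K$ denotes a principal congruence subgroup of $M$, in a basis in which $A$ is diagonal. Thus $K=K^+K^0K^-$ for every cocharacter of $A$. A subscript $\theta$ denotes a stabilizer. The orbit of $\theta$ under a very small $K$ is a coset of a lattice. Hence its orbit under any open pro-$p$ subgroup has volume a power of $p$.

If $K_\theta$ fixes $w\in\mathcal B$, let $s_K(w)\in V$ be the $K$-invariant section supported on $K\theta$ with value $w$ at $\theta$. We use the same notation for $\mathcal B'$.

For $v\in V$ and $v'\in V^\vee$, the map $C\mapsto\langle1_Cv,v'\rangle$ is a finitely additive measure on the compact open subsets of $M\theta$. It is invariant under a small $K$, so it has a locally constant density. The density at $\eta$ depends only on $v(\eta)$ and $v'(-\eta)$. This defines pairings of stalks, in particular a pairing $\mathcal B\times\mathcal B'\to R$. An element of $M$ preserves these pairings up to a power of $p$, which is $1$ on compact subgroups.

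If $w\ne0$, then $s_K(w)$ pairs non-trivially with some $K$-invariant $v'$. Therefore
$$\langle w,\mathcal B'\rangle=0\ \Longrightarrow\ w=0.\tag{1}$$

**3.1.1 Lemma.** *Suppose that $K_\theta$ fixes $w$ and $w'$. Let $a=\lambda(\varpi)$ for a cocharacter $\lambda$ of $A$. Then $\langle a\,s_K(w),s_K(w')\rangle$ is a power of $p$ times $\langle aw,w'\rangle$.*

*Proof.* The left side is an integral over $K\theta\cap aK\theta$. At a point $k\theta=ak'\theta$ the integrand is $\langle hw,w'\rangle$, where $h=k^{-1}ak'\in M_\theta$.

Since $KaK=K^+K^0aK^-$, we can write $h=k^+k^0ak^-$. Then
$$(k^+)^{-1}\theta=k^0ak^-\theta.$$
The left side lies in $\theta+(N^*)^+$ and the right side in $k^0\theta+(N^*)^-$. So $k^+$, $k^0$ and $k^-$ all fix $\theta$, and $h\in K_\theta aK_\theta$. Thus the integrand equals $\langle aw,w'\rangle$, and the domain of integration is $(K\cap aKa^{-1})\theta$. ∎

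### 3.2 Constant terms

For a cocharacter $\lambda$ of $A$, put $\mathcal B_\lambda=(V_{G^+})_{N^0,\theta}$.

**3.2.1 Lemma.** *There is a surjection $j_\lambda:\mathcal B\to\mathcal B_\lambda$ which is $T^0T^+$-equivariant after an unramified twist of $\mathcal B_\lambda$. The image of $s_K(w)$ in $V_{G^+}$ is a power of $p$ times $s_{K^0}(j_\lambda w)$.*

*Proof.* The projection $\rho:V\to\mathcal B_\lambda$ is $M^+$-invariant. It factors through restriction of sections to the affine space $\mathbb A=\theta+(N^*)^+$. The orbit $M^+\theta$ is open in $\mathbb A$ and stable under $\lambda(F^\times)$, so it is all of $\mathbb A$.

Let $C\subset M^+$ be a compact open subgroup such that $C_\theta$ fixes $w$. Let $t_C(w)$ be the $C$-invariant section on $\mathbb A$ supported on $C\theta$ with value $w$ at $\theta$. As before, $\mathrm{vol}(C\theta)$ is a power of $p$. Define
$$j_\lambda(w)=\mathrm{vol}(C\theta)^{-1}\rho(t_C(w)).$$
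This is independent of $C$, since $\rho$ and the measure on $\mathbb A$ are $M^+$-invariant. The $M^+$-translates of the $t_C(w)$ span the sections on $\mathbb A$, so $j_\lambda$ is onto. For $h\in T^0T^+$ we have $h\,t_C(w)=t_{hCh^{-1}}(hw)$. This gives equivariance up to the modulus of $h$ on $\mathbb A$.

Finally, comparing weights shows that
$$K\theta\cap\big((N^*)^0+(N^*)^+\big)=K^+K^0\theta,\qquad K\theta\cap\mathbb A=K^+\theta.$$
So the image of $s_K(w)$ in $V_{G^+}$ is a $K^0$-invariant section supported on $K^0\theta$. Its value at $\theta$ is $\rho(t_{K^+}(w))$. ∎

We absorb the twist into $\mathcal B_\lambda$; it affects none of the statements below. Applying the lemma to $V^\vee$ and $-\lambda$, and using Casselman's pairing, gives a map $j'_\lambda$ from $\mathcal B'$ to the corresponding space for $V_{G^+}$.

The weights of $A$ on $\mathrm{Lie}(G)$ divide $X_*(A)\otimes\mathbb R$ into finitely many closed chambers. The cocharacters in each chamber form a finitely generated monoid. Fix generators of these monoids, and let $\Gamma$ be the set of those not central in $G$. Let $\mathcal Z$ be the group of all $\lambda(\varpi)$ with $\lambda\in X_*(A)$ central in $G$. By the Cartan decomposition, there is a compact set $C\subset T$ with
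$$T=C\,\{\lambda(\varpi):\lambda\in X_*(A)\}\,C.$$

**3.2.2 Lemma.** *Let $w\in\mathcal B$ and $w'\in\mathcal B'$. Suppose that $\langle j_\lambda(tw),j'_\lambda(c^{-1}w')\rangle=0$ for all $\lambda\in\Gamma$, $t\in T$ and $c\in C$. Then $t\mapsto\langle tw,w'\rangle$ has compact support modulo $\mathcal Z$.*

*Proof.* The sets $Cw$ and $C^{-1}w'$ are finite. Take $w_1$ and $w_1'$ in them, and $K$ with $K_\theta$ fixing both. Let $a=\prod\lambda(\varpi)^{n_\lambda}$, where $\lambda$ runs over the generators for one chamber and $n_\lambda\ge0$.

Suppose that $n_\lambda$ is large for some $\lambda\in\Gamma$. Then $a\,s_K(w_1)$ is fixed by a prescribed compact subgroup of the corresponding $G^-$, whatever the other exponents are. By Lemmas 1.2.1 and 3.2.1, and by Lemma 3.1.1 for both $G$ and $G^0$, the number $\langle aw_1,w_1'\rangle$ is a multiple of $\langle j_\lambda(aw_1),j'_\lambda w_1'\rangle=0$. Only finitely many $a$ modulo $\mathcal Z$ remain. ∎

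### 3.3 Finite generation

For $w'\in\mathcal B'$, let $I(w')$ be the space of functions $t\mapsto\langle tw,w'\rangle$ with $w\in\mathcal B$. Under right translation it is a quotient of $\mathcal B$.

**3.3.1 Proposition.** *The representation $I(w')$ of $T$ is finitely generated.*

*Proof.* We use induction on $\dim G$. Frobenius reciprocity gives a map
$$\mathcal B\longrightarrow\bigoplus_{\lambda\in\Gamma}\ \bigoplus_{w_1'\in C^{-1}w'}\mathrm{Ind}_{T^0T^+}^T\,I(j'_\lambda w_1').$$
The target is finitely generated by induction and Sect. 1.2. So if $\mathcal B_1$ is the kernel, then $\mathcal B/\mathcal B_1$ is finitely generated.

By Lemma 3.2.2, the functions coming from $\mathcal B_1$ have compact support modulo $\mathcal Z$. They are left invariant under one compact open subgroup $K_T$ fixing $w'$. They are also killed by the annihilator of $V$ in $R[\mathcal Z]$, which has finite codimension because $V$ is admissible and finitely generated. Hence they lie in the representation compactly induced from a fixed finite-dimensional representation of $K_T\mathcal Z$. So the image of $\mathcal B_1$ in $I(w')$ is finitely generated as well. ∎

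## 4 Regular nilpotent elements

We return to $G=\mathrm{GSp}(2n,F)$, and assume that $\operatorname{char}F\neq2$ and $n\ge2$. Write $q(v)=(v,v)$ on $X=F^n$, and let $*$ denote the adjoint. We realize $G$ on $X\oplus X$ with the symplectic form $(v_1,w_2)-(v_2,w_1)$. Then
$$D=\left\{\begin{bmatrix}h&bh\\&h\end{bmatrix}:h\in T,\ b=b^*\right\},\qquad\theta(n(b))=\psi(\operatorname{tr}b).$$

Fix a basis, and let $\|\cdot\|$ be the maximum norm on matrices. Put
$$K_j=\mathrm{Sp}(2n,F)\cap\big(1+\varpi^j\mathrm M_{2n}(\mathfrak o)\big),\qquad\mathcal L=\mathfrak{sp}(2n,F)\cap\mathrm M_{2n}(\mathfrak o).$$
We have $[K_i,K_j]\subset K_{i+j}$.

### 4.1 A construction

Let $x=-x^*$ be a non-zero endomorphism of $X$. Call an orthogonal basis $e_1,\dots,e_n$ *good* for $x$ if $(xe_i,e_{i+1})\ne0$ for all $i<n$. Let $\alpha$ be the strictly upper triangular part of $x$ in a good basis. Then $\alpha$ is regular nilpotent and $x=\alpha-\alpha^*$. Put
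$$\xi=\begin{bmatrix}\alpha&0\\1&-\alpha^*\end{bmatrix}\in\mathfrak{sp}(2n,F).\tag{2}$$
Since $\ker\alpha=Fe_1$ meets the image of $\alpha^*$ trivially, $\ker\xi$ is a line. So $\xi$ is regular nilpotent. For the same reason, $\ker\alpha\alpha^*=Fe_n$.

**4.1.1 Lemma.** *Good bases exist. If $n\ge3$, they yield infinitely many $D$-conjugacy classes of elements (2).*

*Proof.* Start with any orthogonal basis. The function $g\mapsto(xge_i,ge_{i+1})$ is not identically zero on $\mathrm{SO}(q)$ over $\bar F$, as one sees using monomial matrices. This group is connected and its $F$-points are Zariski dense. Hence $(ge_i)$ is good for a Zariski dense set of $g\in\mathrm{SO}(q)$.

Suppose that $d\in D$ conjugates one element (2) to another. For both, $0\oplus X$ is the only invariant subspace of dimension $n$, so $b=0$. Then $h$ centralizes $x$ and carries the flag of one basis to that of the other. An orthogonal basis is determined up to scalars by its flag. So one conjugacy class accounts for only finitely many cosets of the centralizer of $x$ in $\mathrm{SO}(q)$. For $n\ge3$ this centralizer has smaller dimension than $\mathrm{SO}(q)$. ∎

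**4.1.2 Lemma.** *The element (2) has a compact neighborhood $\mathcal N$ in $\mathfrak{sp}(2n,F)$ with the following properties.*

i) *For a bounded set $\mathcal C$, the $d\in D$ with $d\mathcal Nd^{-1}\cap\mathcal C\neq\emptyset$ lie in a compact set modulo $Z$.*

ii) *There is a constant $c$ such that $d\in Z(D\cap K_{j-c})$ whenever $d\in D$, $\eta\in\mathcal N$, $j>c$ and $\|d\eta d^{-1}-\eta\|\le|\varpi|^j$.*

*Proof.* We first show that $x$ and $y=\alpha\alpha^*$ generate $\mathrm{End}(X)$. Let $X_1\ne0$ be a subspace over $\bar F$ stable under both. The matrix
$$t^2-tx-y=(t-\alpha)(t+\alpha^*)$$
has determinant $t^{2n}$. Its determinant on $X_1$ is therefore a positive power of $t$. Hence $y$ is singular on $X_1$, and $e_n\in X_1$. If $X_1$ were proper, the same would apply to $X_1^\perp$, contradicting $q(e_n)\ne0$. The claim now follows from Burnside's theorem.

Let $\gamma(\eta)$ be the lower left block of $\eta$. Then
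$$\gamma(d\eta d^{-1})=h\gamma(\eta)h^{-1},\qquad \gamma(\xi)=1,\quad\gamma(\xi^2)=x,\quad\gamma(\xi^3)=x^2+y.$$
Choose $\mathcal N$ so that, for $\eta\in\mathcal N$, the block $\gamma(\eta)$ is invertible and $n^2$ fixed words in $\gamma(\eta^2)$ and $\gamma(\eta^3)$ form a basis of $\mathrm{End}(X)$.

In case i), conjugation by $h$ is then bounded on $\mathrm{End}(X)$, so $h$ is bounded modulo scalars. In case ii), this conjugation is $1+O(\varpi^j)$, so $h$ is a scalar times $1+O(\varpi^j)$. Dividing by a square root of the multiplier, we may take the second factor to be an isometry.

In both cases the required estimate on $b$ follows from the upper left block of $d\eta d^{-1}$, which is $h\eta_{11}h^{-1}+bh\gamma(\eta)h^{-1}$. ∎

### 4.2 Characters of congruence subgroups

For a large integer $k$ put $m_0=\lfloor2k/3\rfloor$. For $\zeta$ in a bounded subset of $\mathfrak{sp}(2n,F)$, the formula
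$$\chi_\zeta(\kappa)=\psi\big(\varpi^{-k}\operatorname{tr}\zeta(\kappa-1)\big)$$
defines a character of $K_{m_0}$.

**4.2.1 Lemma.** *Let $\pi$ be generic and $\xi$ regular nilpotent. For all large $k$ and all nilpotent $\zeta$ in a fixed neighborhood of $\xi$, the character $\chi_\zeta$ of $K_{m_0}$ occurs in $\pi$.*

*Proof.* Let $e$ be a cyclic vector for all $\zeta$ near $\xi$. The symplectic products $\langle\zeta^ie,e\rangle$ vanish for even $i$. Power series with constant term $1$ have square roots. So, after replacing $e$ by $f(\zeta^2)e$ with $f(0)=1$, we may assume that these products vanish for all $i\ne2n-1$.

The basis $(\zeta^ie)$ then depends continuously on $\zeta$, and its Gram matrix is a scalar multiple of a fixed antidiagonal matrix. Hence $\zeta=g\xi g^{-1}$ with $g$ in a compact subset of $G$.

Work in this basis for $\xi$, and let $K'$ be the principal congruence subgroup of level $\lceil k/2\rceil$. For large $k$ we have $gK'g^{-1}\supset K_{m_0}$. So it suffices to show that $\chi_\xi$ occurs on $K'$.

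Conjugate $K'$ by the similitude $\mathrm{diag}(\varpi^{ki})_i$. This gives a group $J$ with the character $\psi(\operatorname{tr}\xi(\kappa-1))$. The group $J$ is the product of its upper unipotent part and its lower triangular part. On the former, the character is the restriction of a generic character independent of $k$. On the latter, which lies in $K'$, it is trivial.

Take a vector $v_0$ on which the corresponding Whittaker functional is non-zero. For large $k$ it is fixed by $K'$. Projecting $v_0$ to the eigenspace of $J$ then leaves the value of the functional unchanged. ∎

## 5 The main results

### 5.1 Existence

**5.1.1 Theorem.** *Let $F$, $R$ and $n\ge1$ be arbitrary.*

i) *Let $(\pi,V)$ be an irreducible representation of $G$, and let $\theta$ be non-degenerate. Then $\pi$ has a $(\Lambda,\theta)$-Bessel functional for some $\Lambda$ if and only if $V_{N,\theta}\ne0$.*

ii) *The irreducible $\pi$ with no Bessel functional correspond bijectively to the pairs $(Q,\tau)$, taken up to similitude, of the following kind. The form $Q$ has dimension and rank $r$, where $0\le r<n$ and $r$ is even unless $\operatorname{char}R=2$. The representation $\tau$ of $\mathrm{GO}(Q)$ is irreducible.*

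*Under this bijection, $r$ is the largest rank in the support of $\pi$ and $\tau=E_Q(\pi)$. Moreover, $\pi$ is a subquotient of $\Omega_Q=\text{c-Ind}_{\mathrm{Sp}(2n,F)}^G\,\omega$.*

*Proof.* i) If $V_{N,\theta}\ne0$, then some $I(w')$ is non-zero by (1). It is finitely generated by Proposition 3.3.1, so it has an irreducible quotient. The converse is clear.

ii) By i), we have to classify the irreducible $\pi$ whose support consists of degenerate forms. Let $r$ be the largest rank in the support. A form of rank $r$ is equivalent to some $Q\oplus q'$. So by Lemma 2.1.1 we have $E_Q(V)\ne0$ for some $Q$, and $r$ has the stated parity. By Lemma 2.2.1, $E_Q(V)$ is irreducible and $V(0)=0$.

Suppose that $E_{Q'}(V)\neq0$ for a form $Q'$ of dimension and rank $r$ that is not similar to $Q$. Lemma 2.1.1 iii) gives a non-zero section supported on the orbit of $Q'\oplus0$. This section lies in $V(0)$, a contradiction. So $(Q,\tau)$ is well defined.

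Suppose that $V$ and $V'$ give the same pair. Apply Lemma 2.2.1 to $V\oplus V'$ and the diagonal in $\tau\oplus\tau$. We obtain a subrepresentation different from $0$, $V$, $V'$ and $V\oplus V'$. Hence $V\cong V'$.

Finally, let $(Q,\tau)$ be given. The space of $\Omega_Q$ is $\mathcal S(X^n\times F^\times)$, and $N$ acts at $(x,u)$ by $\theta_{uQ\circ x}$. So $\Omega_Q$ is singular of rank at most $r$. The points with $uQ\circ x=Q\oplus0$ form a torsor under $\mathrm{GO}(Q)$. Therefore $E_Q(\Omega_Q)\cong\mathcal S(\mathrm{GO}(Q))$, which has $\tau$ as a quotient.

By Lemma 2.2.1, $\Omega_Q$ has a quotient $W$ with $E_Q(W)=\tau$. Take $v\ne0$ in $W$ supported on the orbit of $Q\oplus0$. Let $\pi$ be an irreducible quotient of the representation generated by $v$. The image of $v$ in $\pi$ is non-zero, so $E_Q(\pi)\ne0$. Since $E_Q$ is exact, $E_Q(\pi)\cong\tau$. ∎

**5.1.2 Corollary.** *If $\operatorname{char}R\neq2$, the irreducible representations of $\mathrm{GSp}(4,F)$ without a Bessel functional are exactly the characters. If $\operatorname{char}R=2$, there is exactly one further family. It consists of infinite-dimensional representations and is indexed by the characters of $F^\times$.*

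*Proof.* The case $r=0$ gives the characters. For $r=1$ there is one form up to similitude, and $\mathrm{GO}(Q)\cong F^\times$. ∎

### 5.2 Generic representations

**5.2.1 Theorem.** *Assume that $\operatorname{char}F\ne2$ and $n\geq2$. Let $\pi$ be irreducible and generic, and let $\theta=\theta_q$ be non-degenerate. Let $\Lambda$ run over the irreducible representations of $T$ on which $Z$ acts by the central character of $\pi$. Let $\mu$ be a positive integer, with $\mu=1$ if $n=2$.*

i) *There is an open subgroup of $\mathrm{SO}(q)$ such that $\dim\mathrm{Hom}_D(\pi,\Lambda\otimes\theta)\ge\mu$ for every $\Lambda$ that is non-trivial on it.*

ii) *If $n\ge3$ or $q$ is anisotropic, this inequality fails for only finitely many $\Lambda$, all of finite dimension.*

iii) *If $\Lambda$ is infinite-dimensional, then so is $\mathrm{Hom}_D(\pi,\Lambda\otimes\theta)$.*

*Proof.* Suppose that i) is false. Then there is a sequence of pairs $(\Lambda,k)$, with $k\to\infty$, such that the dimension is less than $\mu$ and $\Lambda$ has a vector fixed by $T\cap K_k$ but not by $T\cap K_{k-1}$. We suppress the index and take $k$ large. All constants are independent of the term of the sequence.

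Put $\theta_k(n(b))=\psi(\varpi^{-k}\operatorname{tr}b)$ and $\sigma=\Lambda\otimes\theta_k$. An element of $M$ centralizing $T$ carries $\theta$ to $\theta_k$. So it suffices to construct $\mu$ independent elements of $\mathrm{Hom}_D(\pi,\sigma)$.

*Step 1: matching characters.* The group $(T\cap K_{m_0})/(T\cap K_k)$ is an abelian $p$-group, embedded by $h\mapsto h-1$ in $\varpi^{m_0}\mathrm M_n(\mathfrak o)/\varpi^k\mathrm M_n(\mathfrak o)$. So $\Lambda$ contains an eigenvector $w$ for $T\cap K_{m_0}$ whose character is non-trivial on $T\cap K_{k-1}$ and has the form
$$h\mapsto\psi\big(\varpi^{-k}\operatorname{tr}x(h-1)\big),$$
with $x$ bounded. Since $(h-1)+(h-1)^*=O(\varpi^{2m_0})$, we may replace $x$ by its skew-adjoint part. Non-triviality on $T\cap K_{k-1}$ gives $\|x\|\ge1$. After passing to a subsequence, $x$ converges to some $x_\infty\ne0$.

By Lemma 4.1.1, choose $\mu$ good bases for $x_\infty$ whose elements (2) are pairwise not conjugate under $D$. These bases are also good for $x$. They give elements $\xi_1,\dots,\xi_\mu$ converging to those attached to $x_\infty$.

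Each $\chi_i=\chi_{\xi_i}$ occurs in $V$ by Lemma 4.2.1. By (2), the group $D\cap K_{m_0}$ acts on $w\in\sigma$ through $\chi_i$, for every $i$.

Put $m=m_0+c_0$, with a constant $c_0>0$ to be chosen in Step 3. Let $V_i\subset V$ be the $\chi_i$-eigenspace of $K_m$, and let $V_i'\subset V^\vee$ be its $\chi_i^{-1}$-eigenspace.

*Step 2: supports of matrix coefficients.* Let $v'\in V_i'$. Let $v$ transform under $K_a$ by $\chi_\zeta$, where $a\ge m$ and $\zeta\in\{0,\xi_1,\dots,\xi_\mu\}$. Suppose that $\langle dv,v'\rangle\ne0$ for some $d\in D$. Then $\chi_i(\kappa)=\chi_\zeta(d^{-1}\kappa d)$ on $K_m\cap dK_ad^{-1}$.

Apply this to the Cayley transforms
$$u_Y=(1+Y/2)(1-Y/2)^{-1}=1+Y+O(\|Y\|^2).$$
We find that $Y\mapsto\psi(\varpi^{-k}\operatorname{tr}(\xi_i-d\zeta d^{-1})Y)$ is trivial on $2\varpi^m\mathcal L\cap2\varpi^ad\mathcal Ld^{-1}$. The trace form on $\mathfrak{sp}(2n,F)$ is non-degenerate, and the dual of an intersection of lattices is the sum of their duals. Hence there is an $\eta$ with
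$$\eta=\xi_i+O(\varpi^{k-m}),\qquad d^{-1}\eta d=\zeta+O(\varpi^{k-a}).\tag{3}$$

Take $\zeta=0$ and $a$ large. By Lemma 4.1.2 i), the function $d\mapsto\langle dv,v'\rangle$ has compact support modulo $Z$ for every $v\in V$. So, with a right Haar measure,
$$\beta_{v'}(v)=\int_{Z\backslash D}\langle dv,v'\rangle\,\sigma(d)^{-1}w\;\mathrm dd$$
defines an element of $\mathrm{Hom}_D(\pi,\sigma)$.

Now take $v\in V_j$ and $a=m$. Then (3) confines $d$ to a set that is compact modulo $Z$ and independent of $k$ and $c_0$. It also shows that $d^{-1}\xi_id-\xi_j$ tends to $0$. By the choice of bases, this is impossible for $i\ne j$ and large $k$. So $\beta_{v'}$ vanishes on $V_j$ when $v'\in V_i'$ and $j\neq i$.

It remains to find, for each $i$, a vector $v'\in V_i'$ such that $\beta_{v'}$ is non-zero on $V_i$. We drop the index from $\xi_i$ and $\chi_i$.

*Step 3: averaging.* Choose eigenvectors $v$ and $v'$ for $K_{m_0}$, with characters $\chi$ and $\chi^{-1}$, such that $\langle v,v'\rangle=1$. Fix a constant $c$ with $\varpi^c\xi\in\mathcal L$. The group $\mathcal U=K_{k-m+c}$ fixes $\chi|_{K_m}$, so it preserves $V_i$ and $V_i'$. Give it volume $1$, and put
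$$\Theta(g)=\int_{\mathcal U}\langle ugu^{-1}v,v'\rangle\,\mathrm du.$$
This function is invariant under conjugation by $\mathcal U$, and $\Theta(\kappa g)=\chi(\kappa)\Theta(g)$ for $\kappa\in K_m$. We claim that $\Theta|_D$ is supported on $Z(D\cap K_{m_0})$.

Let $d$ lie outside this group. By Step 2 we may assume that $d$ is in a fixed compact set. Let $j<m_0$ be the largest integer with $d\in Z(D\cap K_j)$, and put $j=0$ if there is no such positive integer. Then
$$\mathrm{Ad}(d)=1+O(\varpi^j),\qquad\|\xi-d^{-1}\xi d\|\ge\mathrm{const}\cdot|\varpi|^j,$$
where the second estimate is Lemma 4.1.2 ii). So there is a constant $c_1$ such that, with $s=k-j-c_1$, some $Y\in\varpi^s\mathcal L$ satisfies
$$\psi\big(\varpi^{-k}\operatorname{tr}(\xi-d^{-1}\xi d)Y\big)\ne1.\tag{4}$$
Since $s>k-m_0-c_1$, we can fix $c_0$ so large that $u=u_Y$ always lies in $\mathcal U$. Moreover,
$$udu^{-1}d^{-1}=1+(Y-dYd^{-1})+O(\varpi^{2s+j}).$$
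This element is $1+O(\varpi^k)$, so it lies in $K_m$. As $2s+j-k\to\infty$, the value of $\chi$ on it is the left side of (4). Now
$$\Theta(d)=\Theta(udu^{-1})=\chi(udu^{-1}d^{-1})\Theta(d),$$
which proves the claim.

*Step 4: non-vanishing.* By the claim, up to a power of $p$,
$$\int_{\mathcal U}\beta_{u^{-1}v'}(u^{-1}v)\,\mathrm du=\left(\int_{\mathcal U}\int_{D\cap K_{m_0}}\chi(udu^{-1})\chi(d)^{-1}\,\mathrm dd\,\mathrm du\right)w.$$
The map $u\mapsto\chi(u\,\cdot\,u^{-1})\chi^{-1}$ takes values in the characters of $K_{m_0}/K_m$. It is a homomorphism, because $\mathcal U$ acts trivially on this quotient. So the inner integral is a power of $p$ on an open subgroup of $\mathcal U$, and zero elsewhere. The double integral is therefore a power of $p$, which is non-zero in $R$.

Thus some $\beta_{u^{-1}v'}$ is non-zero on $V_i$. With Step 2 this gives $\mu$ independent functionals, and i) is proved.

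Under the hypothesis of ii), an open normal subgroup of $\mathrm{SO}(q)$ has finite index. For anisotropic $q$ this follows from compactness. Otherwise the group is semisimple, and such a subgroup contains the unipotent radicals of all parabolic subgroups, which generate a cocompact subgroup. Also, $Z\cdot\mathrm{SO}(q)$ has finite index in $T$. So the $\Lambda$ not covered by i) factor through one quotient of $T$ that is finite modulo the image of $Z$. This proves ii). Since $\mu$ is arbitrary for $n\geq3$, iii) follows. ∎

The exceptions in ii) cannot be removed in general. For $n=2$ and anisotropic $q$, a representation of type IIa misses exactly one $\Lambda$, by the table in [RS].

### 5.3 Cuspidal supports

Let $R=\mathbb C$. Call a set of cuspidal supports for $T$ *linear* if it has the form $\{[L,\rho\chi]:\chi\in\mathcal Y\}$. Here $\rho$ is an irreducible supercuspidal representation of a Levi subgroup $L$, and $\mathcal Y$ is a subtorus of the unramified characters of $L$.

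**5.3.1 Theorem.** *Let $(\pi,V)$ be irreducible and $\theta$ non-degenerate. Let $\Sigma$ be the set of cuspidal supports of those $\Lambda$ for which $\pi$ has a $(\Lambda,\theta)$-Bessel functional. Then $\Sigma$ meets each Bernstein component in a finite union of linear sets. It contains the cuspidal support of every irreducible subquotient of $V_{N,\theta}$.*

*Proof.* We work in the generality of Sect. 3, by induction on $\dim G$. Fix a component $\mathfrak s$, and let $\mathcal O(\mathfrak s)$ be the corresponding factor of the Bernstein center. It suffices to find a finite union $\Sigma_{\mathfrak s}$ of linear sets with two properties:

(a) each of its points is the cuspidal support of an irreducible quotient of $\mathcal B$;

(b) a power of its ideal annihilates $\mathcal B_{\mathfrak s}$.

Let $\mathcal B^c$ be the kernel of
$$\mathcal B\to\bigoplus_{\lambda\in\Gamma}\mathrm{Ind}_{T^0T^+}^T\mathcal B_\lambda.$$
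Let $\Sigma_1\subset\mathfrak s$ be obtained by parabolic induction from the sets already found for the $\mathcal B_\lambda$. It is a finite union of linear sets. It satisfies (a) by Frobenius reciprocity, since $j_\lambda$ is onto and parabolic induction preserves finite length. A power of its ideal kills $(\mathcal B/\mathcal B^c)_{\mathfrak s}$, by the compatibility of the center with induction [BD].

An ideal of finite codimension in $\mathbb C[\mathcal Z]$ kills $\mathcal B$. Its zero set in $\mathfrak s$ is a finite disjoint union of linear sets $Y$. So $\mathcal B^c_{\mathfrak s}=\bigoplus\mathcal B^c_Y$, where a power of the ideal of $Y$ kills $\mathcal B^c_Y$. Let $\Sigma_{\mathfrak s}$ be the union of $\Sigma_1$ and the $Y$ with $\mathcal B^c_Y\neq0$. Then (b) holds.

It remains to prove (a) for such a $Y$. By (1), there are $w\in\mathcal B_Y^c$ and $w'\in\mathcal B'$ such that the function $f(t)=\langle tw,w'\rangle$ is non-zero. After applying an element of $\mathbb C[\mathcal Z]$, we may assume that $f$ transforms under $\mathcal Z$ by a character. By Lemma 3.2.2, $f$ has compact support modulo $\mathcal Z$.

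Suppose that $z\in\mathcal O(\mathfrak s)$ kills $f$ but does not vanish on $Y$. Let $\sigma_y$ be induced from a cuspidal datum $y$ with the same character on $\mathcal Z$ as $f$. The operator
$$\int_{T/\mathcal Z}f(t)\,\sigma_y(t)^{-1}\,\mathrm dt$$
is zero if $y\notin Y$, and also if $z(y)\ne0$. It depends regularly on the inducing character, so it is zero for all $y$. Irreducible representations separate such functions, so $f=0$. This is a contradiction.

Therefore $Y$ lies in the support of $I(w')_{\mathfrak s}$. This representation is finitely generated by Proposition 3.3.1, so its invariants under compact open subgroups are finite $\mathcal O(\mathfrak s)$-modules. By Nakayama's lemma it has an irreducible quotient over each point of $Y$. ∎

For $n=2$ and split $\theta$, the linear sets with a fixed central character are points or one-parameter families. So in each such family either all $\Lambda$ occur or only finitely many do, in agreement with the generic and non-generic cases of [RS].
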